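\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SSS}{\mathcal S}
\newcommand{\LV}{\mathcal L(\tilde V)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Ellipticity and Fredholmness without spectral invariance]{Ellipticity and Fredholmness in the Weyl-H\"ormander calculus without spectral invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pilipovi\'c and Prangoski that, when the Planck function of the H\"ormander metric vanishes at infinity, a $\Psi$DO with matrix valued symbol is Fredholm between the associated Sobolev spaces exactly when it is elliptic. The proof tests the operator on Hilbert-Schmidt operators whose symbols are bump functions. It makes no use of spectral invariance, so the geodesic temperance assumed in the original theorem can be dropped. It also shows that semi-Fredholm operators are elliptic.
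\end{abstract}
\maketitle

\section{Introduction}

In a global pseudodifferential calculus one expects the Fredholm operators to be precisely the elliptic ones. That ellipticity is sufficient follows from a parametrix construction. The converse is the substantial part, since a pointwise lower bound for the symbol has to be extracted from a property of the operator. Results of this kind for particular calculi can be found in \cite{BS,Grushin,Schrohe}. For the Weyl-H\"ormander calculus \cite{H79,H3}, the equivalence was proved by Pilipovi\'c and Prangoski \cite[Theorems 4.6 and 4.10]{PP} (see also the journal version \cite{PP2}) under two assumptions on the metric $g$: the Planck function $1/\lambda_g$ vanishes at infinity, and $g$ is geodesically temperate. Given a Fredholm operator $A$ of order zero, they show that the orthogonal projection $P$ onto its kernel and the inverse of $A^*A+P$ both belong to the calculus. For this they use a contour integral, a theorem on inverses of families of symbols, and a description of the finite rank operators in the calculus. Only the continuity of inversion is really needed, and they point out that it follows from general facts on Fr\'echet algebras. Even with this shortcut, the argument rests on the spectral invariance theorem of Bony and Chemin \cite[Theorem 7.6]{BC}, and thus on the characterisation of $\Psi$DOs by iterated commutators. We know of no other proof in this generality.

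The proof given here does not need $P$ or any inverse operator to belong to the calculus. In Section \ref{sec:pos} we show that the symbol of a non-negative operator is asymptotically non-negative at infinity. To see this, we let the operator act on Hilbert-Schmidt operators by composition. By Plancherel's theorem this action becomes $b\mapsto p\#b$ on square integrable functions on the phase space, where $p$ is the symbol. If $b$ is a bump function on a small $g$-ball around a distant point $Y$, then $p\#b$ is close to $p(Y)b$ on that ball, and the claim follows. In Section \ref{sec:fred} we apply this to $A^*A+P$, after approximating $P$ in norm by an operator with compactly supported symbol. The outcome is Theorem \ref{thm:main}: ellipticity, the Fredholm property and the semi-Fredholm property are equivalent for matrix valued symbols, all admissible weights, and every H\"ormander metric with $\lambda_g\to\infty$. From the calculus we use only the four basic facts listed in Section \ref{sec:pre}. The second result of \cite{PP}, on the regularity of inverses, is neither used nor reproved.

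Several ingredients are borrowed. The operator $A^*A+P$, the parametrix argument and the reduction to order zero are as in \cite{PP}. Recovering a symbol by testing on microlocally concentrated functions is the classical idea behind Gohberg's lemma \cite{Gohberg} (cf. \cite[Section 19.5]{H3}, and \cite{Rab} for the related method of limit operators). Studying $p^w$ through the map $b\mapsto p\#b$ is familiar from deformation quantisation (see \cite{dGL}), and conditions on Weyl-H\"ormander symbols are derived from Schatten class properties in \cite{BT}. Our observation is that, when the testing is done on the phase space, plain cut-off functions suffice for an arbitrary metric, so that no wave packets or symplectic normal forms are required.

\section{Preliminaries}\label{sec:pre}

We keep to the setting of \cite{PP}. The phase space is $W=V\times V'$, where $V$ is a real vector space of dimension $n$, and $[(x,\xi),(y,\eta)]=\langle\xi,y\rangle-\langle\eta,x\rangle$. For a Borel measurable family $g_X$, $X\in W$, of positive definite quadratic forms on $W$, put
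\[
g^\sigma_X(T)=\sup_{S\neq0}\frac{[T,S]^2}{g_X(S)},\qquad
\lambda_g(X)=\inf_{T\neq0}\left(\frac{g^\sigma_X(T)}{g_X(T)}\right)^{1/2},
\]
and $U_{Y,r}=\{X\in W\,|\,g_Y(X-Y)\leq r^2\}$. The family is a H\"ormander metric if $\lambda_g\geq1$ and there are $C_0\geq1$, $r_0>0$, $N\in\NN$ such that
\begin{equation}\label{eq:slow}
C_0^{-1}g_Y\leq g_X\leq C_0g_Y\quad\text{for } X\in U_{Y,r_0},
\end{equation}
and $(g_X(T)/g_Y(T))^{\pm1}\leq C_0(1+g^\sigma_X(X-Y))^N$ for all $X,Y$ and $T\neq0$. A positive measurable function $M$ is a $g$-admissible weight if $M(X)/M(Y)$ obeys the same two kinds of bounds as $g_X(T)/g_Y(T)$. The function $\lambda_g$ is admissible, and so are products and quotients of admissible weights. From \eqref{eq:slow} we get
\begin{equation}\label{eq:lambda}
\lambda_g(X)\geq C_0^{-1}\lambda_g(Y)\quad\text{for } X\in U_{Y,r_0}.
\end{equation}

Throughout, $\tilde V$ is a complex normed space of finite dimension $d\geq 1$. No result depends on its norm $|\cdot|$, so we assume that the norm comes from an inner product. The Fr\'echet space $S(M,g;\LV)$ consists of the smooth maps $a:W\to\LV$ satisfying
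\[
\|a^{(l)}(X;T_1,\ldots,T_l)\|\leq A_l\,M(X)\prod_{j=1}^l g_X(T_j)^{1/2},\qquad l=0,1,2,\ldots,
\]
with the best constants $A_l$ as seminorms. It contains $\mathcal C_c^\infty(W;\LV)$. The scalar class is written $S(M,g)$, and a scalar symbol $m$ is identified with $mI$. The Weyl quantisation $a^w$ of a tempered distribution $a$ is the operator with kernel
\begin{equation}\label{eq:kernel}
(x,y)\mapsto(2\pi)^{-n}\int_{V'}e^{i\langle x-y,\xi\rangle}a((x+y)/2,\xi)\,d\xi;
\end{equation}
it determines $a$. Finally, $H(M,g;\tilde V)=H(M,g)\otimes\tilde V$ denotes the Sobolev space of \cite{BC}.

The following standard facts hold for every H\"ormander metric and all admissible weights. The matrix valued versions follow from the scalar ones entry by entry.

\begin{itemize}
\item[(F1)] \emph{Cut-offs and smooth weights} (\cite[Section 18.4]{H3}, \cite[Section 2.2]{Lerner}). There is a sequence $\chi_k\in\mathcal C_c^\infty(W)$, bounded in $S(1,g)$, such that on any given compact set $\chi_k=1$ for all large $k$; take the partial sums of a partition of unity adapted to $g$. For each $M$ there is $m\in S(M,g)$ with $m\geq M$.

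\item[(F2)] \emph{Composition} (\cite[Theorem 4.2]{H79}, \cite[Section 2.3]{Lerner}). Let $a_j\in S(M_j,g;\LV)$, $j=1,2$. Then $a_j^w$ acts continuously on $\SSS(V;\tilde V)$ and on $\SSS'(V;\tilde V)$, its formal adjoint is $(a_j^*)^w$, and $a_1^wa_2^w=(a_1\#a_2)^w$. The bilinear map $(a_1,a_2)\mapsto a_1\#a_2-a_1a_2$ is continuous with values in $S(M_1M_2/\lambda_g,g;\LV)$.

\item[(F3)] \emph{Boundedness} (\cite{BC}, \cite[Section 2.6]{Lerner}). The spaces $H(M,g)$ are Hilbert spaces, the inclusions $\SSS(V)\subseteq H(M,g)\subseteq\SSS'(V)$ are continuous and dense, and $H(1,g)=L^2(V)$. For $a\in S(M,g;\LV)$, the operator $a^w$ is bounded from $H(M_1,g;\tilde V)$ to $H(M_1/M,g;\tilde V)$. By the closed graph theorem, $a\mapsto a^w$ is continuous for the operator norm.

\item[(F4)] \emph{Plancherel's formula} (\cite{Pool}). The map $b\mapsto b^w$ is an isomorphism of $L^2(W;\LV)$ onto the space of Hilbert-Schmidt operators on $L^2(V;\tilde V)$. For any orthonormal basis $(e_j)$ of $L^2(V;\tilde V)$,
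\[
\sum_j(b_1^we_j,b_2^we_j)=(2\pi)^{-n}\int_W\tr\big(b_2(X)^*b_1(X)\big)\,dX.
\]
This is Plancherel's theorem applied to \eqref{eq:kernel}.
\end{itemize}

\section{Positivity at infinity in $S(1,g;\LV)$}\label{sec:pos}

We begin with the test symbols. Fix $\chi\in\mathcal C_c^\infty(\RR)$, supported in $[-1,1]$, with $0\leq\chi\leq1$ and $\chi(0)=1$. For $Y\in W$ and $0<r\leq r_0$ set
\[
\phi_{Y,r}(X)=\chi\big(r^{-2}g_Y(X-Y)\big).
\]
This function is supported in $U_{Y,r}$.

\begin{lemma}\label{lem:bump}
For each fixed $r$, the family $\phi_{Y,r}$, $Y\in W$, is bounded in $S(1,g)$. The ratio $\kappa=\int_W\phi_{Y,r}\,dX\big/\int_W\phi_{Y,r}^2\,dX$ depends on neither $Y$ nor $r$.
\end{lemma}

\begin{proof}
In $g_Y$-orthonormal coordinates centred at $Y$, the function $\phi_{Y,r}$ is $Z\mapsto\chi(|Z/r|^2)$. A change of variables gives the second assertion. We also see that $|\phi_{Y,r}^{(l)}(X;T_1,\ldots,T_l)|\leq A_lr^{-l}\prod_j g_Y(T_j)^{1/2}$ with $A_l$ independent of $Y$. Since $g_Y\leq C_0g_X$ for $X$ in the support, the first assertion follows.
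\end{proof}

The next theorem takes the place of spectral invariance.

\begin{theorem}\label{thm:pos}
Assume that the H\"ormander metric $g$ satisfies $\lambda_g\to\infty$. If $p\in S(1,g;\LV)$ and $\re(p^wu,u)\geq0$ for all $u\in L^2(V;\tilde V)$, then
\[
\liminf_{Y\to\infty}\ \min_{|v|=1}\ \re(p(Y)v,v)\geq0.
\]
\end{theorem}

\begin{proof}
Let $Y\in W$, $0<r\leq r_0$ and $|v|=1$. Put $\phi=\phi_{Y,r}$ and $b=\phi\Pi$, where $\Pi$ is the orthogonal projection of $\tilde V$ onto $\CC v$. The operator $b^w$ is Hilbert-Schmidt, hence so is $p^wb^w$, whose symbol is $(p\#\phi)\Pi$. Apply the hypothesis to $u=b^we_j$ and sum over $j$. By (F4),
\begin{equation}\label{eq:test}
0\leq(2\pi)^n\re\sum_j(p^wb^we_j,b^we_j)=\int_W\phi(X)\,\re\big((p\#\phi)(X)v,v\big)\,dX.
\end{equation}
Only points $X\in U_{Y,r}$ contribute to the integral. For these,
\[
\|p(X)-p(Y)\|\leq Cr,\qquad \|(p\#\phi)(X)-p(X)\phi(X)\|\leq C_r/\lambda_g(Y),
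\]
where $C$ is independent of $X$, $Y$ and $r$, and $C_r$ is independent of $X$ and $Y$. The first bound is the mean value inequality on the convex set $U_{Y,r}$, together with \eqref{eq:slow}. The second follows from (F2), Lemma \ref{lem:bump} and \eqref{eq:lambda}. Thus $(p\#\phi)(X)$ differs from $p(Y)\phi(X)$ by at most $Cr+C_r/\lambda_g(Y)$. Inserting this in \eqref{eq:test} and dividing by $\int_W\phi^2\,dX$, we obtain
\[
\re(p(Y)v,v)\geq-\kappa\big(Cr+C_r/\lambda_g(Y)\big).
\]
The right hand side does not depend on $v$. Let $Y\to\infty$ and then $r\to0$.
\end{proof}

\section{The Fredholm property and ellipticity}\label{sec:fred}

In this section $g$ is any H\"ormander metric with $\lambda_g\to\infty$, and $M$, $M_1$ are $g$-admissible weights. We first give the standard proof that elliptic operators are Fredholm. We then prove the converse in order zero and pass to general weights.

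\begin{lemma}\label{lem:compact}
If $q\in S(M/\lambda_g,g;\LV)$, then $q^w:H(M_1,g;\tilde V)\to H(M_1/M,g;\tilde V)$ is compact.
\end{lemma}

\begin{proof}
With $\chi_k$ as in (F1), the symbols $(1-\chi_k)q$ are bounded in $S(M/\lambda_g,g;\LV)$ and vanish on any given ball for large $k$. Since $\lambda_g\to\infty$, they tend to $0$ in $S(M,g;\LV)$. So $(\chi_kq)^w\to q^w$ in operator norm, by (F3). Each $(\chi_kq)^w$ has its kernel in $\SSS$ and therefore maps bounded subsets of $\SSS'$ to bounded subsets of $\SSS$. The latter are relatively compact in $\SSS$, so $(\chi_kq)^w$ is compact between the two Sobolev spaces.
\end{proof}

\begin{definition}[{\cite[Definition 4.2]{PP}}]
A symbol $a\in S(M,g;\LV)$ is \emph{elliptic} if $|\det a|\geq cM^d$ outside a compact set, for some $c>0$.
\end{definition}

\begin{remark}
Clearly $a$ is elliptic if and only if $a^*$ is. The least singular value $s$ of $a(X)$ satisfies $s^d\leq|\det a(X)|\leq s\|a(X)\|^{d-1}$, and $\|a(X)\|\leq CM(X)$. Hence $a$ is elliptic if and only if there is $c>0$ such that
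\begin{equation}\label{eq:ell}
|a(X)v|\geq cM(X)|v|\quad\text{for all $v\in\tilde V$ and all $X$ outside a compact set.}
\end{equation}
\end{remark}

\begin{theorem}\label{thm:suff}
For elliptic $a\in S(M,g;\LV)$, the operator $a^w:H(M_1,g;\tilde V)\to H(M_1/M,g;\tilde V)$ is Fredholm.
\end{theorem}

\begin{proof}
Take $\psi\in\mathcal C_c^\infty(W)$ equal to $1$ near the compact set in \eqref{eq:ell}, and put $b=(1-\psi)a^{-1}$. Repeated use of $\partial(a^{-1})=-a^{-1}(\partial a)a^{-1}$ and \eqref{eq:ell} gives $b\in S(1/M,g;\LV)$. As $ab=ba=(1-\psi)I$, (F2) shows that $a\#b-I$ and $b\#a-I$ lie in $S(1/\lambda_g,g;\LV)$. By Lemma \ref{lem:compact}, $b^w$ inverts $a^w$ on both sides modulo compact operators.
\end{proof}

\begin{remark}
It is also shown in \cite[Theorem 4.6]{PP} that the index does not depend on $M_1$. We do not need this, but recall the argument. Given another admissible weight $M_2$, there are $f\in S(M_1/M_2,g)$ and $f'\in S(M_2/M_1,g)$ with $f\#f'=f'\#f=1$ \cite[Corollary 2.6.16]{Lerner}. Then $f^w$ gives isomorphisms $H(M_1,g)\to H(M_2,g)$ and $H(M_1/M,g)\to H(M_2/M,g)$. By (F2) and Lemma \ref{lem:compact}, $a^wf^w-f^wa^w$ is compact from $H(M_1,g;\tilde V)$ to $H(M_2/M,g;\tilde V)$. Hence the indices of $a^w$ on $H(M_1,g;\tilde V)$ and on $H(M_2,g;\tilde V)$ agree.
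\end{remark}

We turn to the converse. Recall that a bounded operator is \emph{semi-Fredholm} if its range is closed and its kernel or its cokernel is finite dimensional. This property is preserved under taking adjoints and under composition with Fredholm operators.

\begin{theorem}\label{thm:zero}
If $a\in S(1,g;\LV)$ and $a^w$ is semi-Fredholm on $L^2(V;\tilde V)$, then $a$ is elliptic.
\end{theorem}

\begin{proof}
Replacing $a$ by $a^*$ if necessary, we may assume that the orthogonal projection $P$ onto $\ker a^w$ has finite rank. Since its range is closed, $a^w$ is bounded below on $(\ker a^w)^\perp$. So there is $c>0$ such that
\[
\|a^wu\|^2+(Pu,u)\geq2c\|u\|^2,\qquad u\in L^2(V;\tilde V).
\]
The operator $P$ is Hilbert-Schmidt, and the Hilbert-Schmidt norm dominates the operator norm. By (F4) and the density of $\mathcal C_c^\infty$ in $L^2$, there is $q\in\mathcal C_c^\infty(W;\LV)$ with $\|P-q^w\|\leq c$. Consequently
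\[
p=a^*\#a+q-cI\in S(1,g;\LV)
\]
satisfies $\re(p^wu,u)\geq0$ for all $u$. By (F2), $p-(a^*a-cI)$ vanishes at infinity. Theorem \ref{thm:pos} therefore yields
\[
\liminf_{Y\to\infty}\ \min_{|v|=1}|a(Y)v|^2\geq c,
\]
which implies \eqref{eq:ell} with $M=1$.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{thm:main}
Let $g$ be a H\"ormander metric with $\lambda_g\to\infty$, let $M$ and $M_1$ be $g$-admissible weights, and let $a\in S(M,g;\LV)$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $a$ is elliptic;
\item[$(ii)$] $a^w:H(M_1,g;\tilde V)\to H(M_1/M,g;\tilde V)$ is Fredholm;
\item[$(iii)$] $a^w:H(M_1,g;\tilde V)\to H(M_1/M,g;\tilde V)$ is semi-Fredholm.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{thm:suff} gives $(i)\Rightarrow(ii)$, and $(ii)\Rightarrow(iii)$ is trivial. Assume $(iii)$. By (F1), choose $m_1\in S(1/M_1,g)$ and $m_2\in S(M_1/M,g)$ with $m_1\geq1/M_1$ and $m_2\geq M_1/M$. Both are elliptic, so by Theorem \ref{thm:suff} the operators
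\[
m_1^w:L^2(V;\tilde V)\to H(M_1,g;\tilde V),\qquad m_2^w:H(M_1/M,g;\tilde V)\to L^2(V;\tilde V)
\]
are Fredholm. Hence $m_2^wa^wm_1^w$ is semi-Fredholm on $L^2(V;\tilde V)$, and its symbol $m_2\#a\#m_1\in S(1,g;\LV)$ is elliptic by Theorem \ref{thm:zero}. By (F2), this symbol differs from $m_1m_2a$ by $O(1/\lambda_g)$. Thus, for some $c>0$, we have $m_1(X)m_2(X)|a(X)v|\geq c|v|$ for all $v\in\tilde V$ and all $X$ outside a compact set. Since $m_1m_2\leq C/M$, this gives \eqref{eq:ell}.
\end{proof}

\end{document}
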